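# Anomalous dimensions and ghost decoupling in the generalized chiral Schwinger model with massive fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized chiral Schwinger model with a Lorentz gauge-fixing term is studied for fermions of arbitrary mass, where no exact solution is available. All Green functions of the gauge and fermion fields are constructed non-perturbatively, with the mass term acting in a finite region. When the gauge fixing is removed, the renormalized gauge-field functions converge, together with their mass derivatives, if and only if $a>2r^2$. The fermionic functions converge as well if and only if, in addition, $2a>3r^2+|r|$. The ghost decouples at a power rate and leaves a reflection-positive theory. For the gauge field the infinite-volume limit is also taken, and there positivity is shown to fail until the gauge fixing is removed.

## I. Introduction

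In two dimensions a gauge anomaly need not destroy unitarity. Jackiw and Rajaraman showed this for the chiral Schwinger model, whose quantization involves a free parameter $a$ [1]. Feynman rules, however, require a gauge-fixing term, and in an anomalous theory such a term changes the physics. One must ask whether the unitary theory comes back when the term is removed.

Bassetto and Griguolo [2] answered this question for the massless generalized model [3], in which $r$ interpolates between the vector ($r=0$) and chiral ($r^2=1$) couplings. For $a>r^2$ the term $(\partial\cdot A)^2/2\alpha$ produces a ghost whose squared mass grows like $\alpha$. As $\alpha\to\infty$ the ghost disappears from the boson and fermion propagators, and the fermions acquire anomalous dimensions. The derivation rests on the exact solution.

A fermion mass takes this solution away. The massive model without gauge fixing has been bosonized [4,5], and the restriction $a>2r^2$ is already known from Ref. [4]. To our knowledge its Green functions have not been constructed, and the decoupling of the ghost has not been established.

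The closest rigorous results concern the sine-Gordon model and its fermionic equivalents [6]. They cover the massive Schwinger model [7], weak Thirring coupling [8], the free-fermion point [9] and the subcritical range $\beta^2<8\pi$ [10–12]. In particular, Ref. [11] constructs the finite-volume measure throughout that range at any coupling, leaving correlation functions to later work. The present problem requires two further things. The estimates must be uniform while the effective $\beta^2$ changes at the ghost mass. They must also allow for fermion fields, which become vortices carrying an anomalous, chirality-dependent charge.

In this paper we take $a>r^2$ and set

$$\Delta=\frac{a}{a-r^2},\qquad \mu=\frac{a+|r|}{a-r^2}.\tag{1}$$

With the mass term acting in a bounded region, and for any real value of the mass, we prove the following.

(i) For every sufficiently large finite $\alpha$ all Green functions exist. They are smooth in the mass, and their Taylor series is mass perturbation theory.

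(ii) After multiplicative renormalization, the gauge-field functions and their mass derivatives converge as $\alpha\to\infty$ if and only if $\Delta<2$, that is, $a>2r^2$.

(iii) The same holds for all functions, including the fermionic ones, if and only if $\Delta<2$ and $\mu<3$. The second condition reads $2a>3r^2+|r|$ and appears to be new.

(iv) In these regions the convergence has a power rate, and the limit is reflection positive.

For $a>2r^2$ we also prove:

(v) The gauge-field functions have an infinite-volume limit. It defines a unitary relativistic theory at $\alpha=\infty$ and violates positivity at finite $\alpha$.

Section II defines the model and states the two basic estimates. Sections III and IV draw the consequences for bosons and fermions. The estimates are proved in Appendices A and B, and positivity in Appendix C.

We borrow the continuous flow of Ref. [13], the complex translation of charged terms from Ref. [10], the use of a truncated potential with Girsanov's theorem from Refs. [12,13], and the inequalities of Ref. [14]. The main additions are the treatment of the vortices and a comparison of two cutoffs at a much larger scale, which controls large fields with fermion insertions present.

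## II. Boson propagator and the mass term

We work in Euclidean space, in the topologically trivial sector. We absorb $e$ into $A_\mu$ and use units $e^2=4\pi$:

$$\mathcal L=\frac1{8\pi}\Big[F_{12}^2+\frac1\alpha(\partial\cdot A)^2\Big]+\bar\psi\gamma_\mu\Big(\partial_\mu-i\,\frac{1+r\gamma_5}{2}A_\mu\Big)\psi+M_0\,\chi\,\bar\psi\psi .\tag{2}$$

The measurable function $0\le\chi\le1$ vanishes outside a disc $\Lambda$ of radius $R\ge1$. It equals one in a fixed neighbourhood of each fermion insertion. We take $\alpha_0\le\alpha\le\infty$, with $\alpha_0(a,r)$ large.

We first recall the massless solution. Write $A_\mu=\partial_\mu\eta+\tilde\partial_\mu\sigma$, with $\tilde\partial=(\partial_2,-\partial_1)$. The component of chirality $s=\pm$ is a free field multiplied by $\exp[\frac12(1+sr)(i\eta+s\sigma)]$. Define

$$T=p^2+a,\qquad L=\frac{p^2}\alpha+a,\qquad P=(T+1)(L-r^2)+r^2 .\tag{3}$$

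The fermionic determinant of Ref. [2] gives a Gaussian action for $(\sigma,\eta)$ with matrix $\frac{p^2}{4\pi}\begin{pmatrix}T+1&ir\\ ir&L-r^2\end{pmatrix}$. Hence

$$\big(\langle\sigma\sigma\rangle,\ \langle\eta\eta\rangle,\ \langle\sigma\eta\rangle\big)=\frac{4\pi}{p^2P}\,\big(L-r^2,\ T+1,\ -ir\big).\tag{4}$$

One has $\alpha P=(p^2+m_+^2)(p^2+m_-^2)$, where

$$m_+^2=(a-r^2)\alpha+O(1),\qquad m_-^2=m^2+O(1/\alpha),\qquad m^2=\frac{a(a+1-r^2)}{a-r^2}.\tag{5}$$

The pole at $m_+$ is the ghost. We put $m_0=0$ and take $-2\log|x|$ as the Fourier transform of $4\pi/p^2$.

We label operators by pairs $(k,\nu)$. The fields $\psi_s$ and $\psi_s^*$ have $\nu=\pm\frac12$ and $k=s\nu$. The two terms of $\bar\psi\psi$ have $\nu=0$ and $k=\pm1$. Each operator is a free one times $e^X$, with $X=i(\nu+rk)\eta+(k+r\nu)\sigma$.

The free correlators [6] and eq. (4) show that a massless correlator vanishes unless $\sum k_i=\sum\nu_i=0$. Omitting self-contractions, it then equals

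$$\prod_{i<j}\exp\Big[2i(k_i\nu_j+\nu_ik_j)\arg(x_i-x_j)-\mathcal C_{ij}(x_i-x_j)\Big],\tag{6}$$

up to a factor fixed by the external fermions. Here

$$\hat{\mathcal C}_{ij}=\frac{4\pi}{p^2P}\Big[k_ik_jTL+r(k_i\nu_j+\nu_ik_j)(T-L)+\nu_i\nu_j(T+1-r^2)(L+1-r^2)\Big].\tag{7}$$

Two functions will be needed throughout:

$$\hat C=\frac{4\pi TL}{p^2P}=4\pi\sum_{i=0,\pm}\frac{c_i}{p^2+m_i^2},\qquad \hat\rho=\frac rL-\frac rT .\tag{8}$$

The residues satisfy

$$c_0=\frac a{a+1-r^2},\qquad c_0+c_-=\Delta+O(1/\alpha),\qquad c_0+c_-+c_+=1 .$$

At $\alpha=\infty$ the ghost term is absent. The measure $\rho$ is $r/a$ times the difference of two Yukawa probability densities, of widths $(a\alpha)^{-1/2}$ and $a^{-1/2}$. The first becomes a $\delta$ function at $\alpha=\infty$. Thus $\rho$ has zero integral and bounded total variation, and $|\rho|+|x||\nabla\rho|\lesssim|x|^{-2}e^{-c|x|}$ for $x\ne0$, uniformly in $\alpha$.

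Omitting the self-contractions is a multiplicative renormalization. If $\hat{\mathcal C}_{jj}=4\pi\sum_i\varrho_i/(p^2+m_i^2)$, the omitted factor is $\prod_\pm(e^{\gamma_E}m_\pm/2)^{\varrho_\pm}$. Computing $\varrho_+$ from eq. (7), one finds

$$\psi_s=Z_s^{1/2}\psi_s^{\rm ren},\quad Z_s\sim{\rm const}\cdot\alpha^{-\gamma_s},\quad\gamma_s=\frac{(1+sr)^2}{4(a-r^2)},\qquad M_0\sim{\rm const}\cdot M\alpha^{(\Delta-1)/2}.\tag{9}$$

Here $M$ is the renormalized mass, which we keep fixed. The exponents $\gamma_s$ are those of Ref. [2].

Now consider fermions at distinct points $x_j$, with $\sum\nu_j=0$, and a source $e^{A(J)}$ with $J$ a Schwartz function. Put

$$\theta(x)=2\sum_j\nu_j\arg(x-x_j),\qquad g_j=\nu_j(s_j\delta+\rho)(\cdot-x_j),\qquad g=f+\sum_jg_j,\tag{10}$$

$$f=f_J=T^{-1}\tilde\partial\cdot J+irL^{-1}\partial\cdot J .$$

By eqs. (4) and (7), a mass vertex of charge $k$ at $y$ interacts with the external objects through the factor $e^{ik\theta(y)-k(Cg)(y)}$.

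The Green function is therefore a product of two factors. The first collects the contractions among the external objects. It is explicit, independent of $M$, and converges with error $O(1/\alpha)$. The second is

$$S=\frac1Z\sum_n\frac{M^n}{2^nn!}\sum_{k_i=\pm1}\int\prod_i d^2y_i\,\chi(y_i)\,e^{ik_i\theta(y_i)-k_i(Cg)(y_i)}\prod_{i<l}e^{-k_ik_lC(y_i-y_l)} .\tag{11}$$

The charges are restricted by $\sum k_i+\int g=0$, and $Z$ is the same series without external objects.

Equation (11) needs a cutoff, which we introduce by the wave-equation method of Ref. [15]. Let $w\ge0$ be nonincreasing, with $\int_0^\infty w=2$. Require $w(y^2)$ to be a Schwartz function whose Fourier transform is supported in $[-1,1]$. An example is $w(y^2)\propto\int_y^\infty u\,\hat b(u)^2du$, with $b$ smooth, real, even and supported in $[-\frac12,\frac12]$. Define

$$\hat{\dot C}_\ell(p)=4\pi\ell^2\sum_ic_i\,w\big(\ell^2(p^2+m_i^2)\big),\qquad\Gamma_{t,\ell}=\int_t^\ell\dot C_u\frac{du}u,\qquad C_\ell=C-\Gamma_{0,\ell}.\tag{12}$$

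Then $\int_0^\infty\hat{\dot C}_\ell\,d\ell/\ell=\hat C$. By finite propagation speed, $\dot C_\ell(x)=0$ for $|x|>\ell$. Moreover $\hat{\dot C}_\ell\ge0$ despite the ghost: this follows by summation by parts, since $w$ is nonincreasing and the partial sums of the $c_i$ are positive.

Let $\phi_\ell$, $0<\ell\le1$, be a real field whose increments $\phi_t-\phi_\ell$ are independent and Gaussian with covariance $\Gamma_{t,\ell}$. The field $\phi_1$ is the sum of a Gaussian field, whose spatial differences have covariance given by $C_1$, and an independent constant uniform on $[0,2\pi]$. This constant enforces neutrality.

Put $:\!e^{i\phi_\ell(g)}\!:\;=e^{i\phi_\ell(g)+(g,C_\ell g)/2}$. Replacing $C$ by $C_\varepsilon$ in eq. (11) gives

$$S_{\alpha,\varepsilon}=\frac1Z\,\mathbb E\Big[:\!e^{i\phi_\varepsilon(g)}\!:e^{V_\varepsilon(\phi_\varepsilon+\theta)}\Big],\qquad V_\varepsilon(\Phi)=Me^{C_\varepsilon(0)/2}\!\int\!\chi\cos\Phi,\qquad Z=\mathbb E\,e^{V_\varepsilon(\phi_\varepsilon)}.\tag{13}$$

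We can now state the basic estimates. Take $f=\sum\lambda_if_i$, with finitely many real, mean-zero $f_i$ in a bounded set of Schwartz space. The $f_i$ may depend on $\alpha$ through $L^{-1}$, as in eq. (10). Gauge-field insertions are linear combinations of $\lambda$-derivatives at $\lambda=0$. Let $\|\cdot\|_n$ be the $C^n$ norm in $(M,\lambda)$ on any fixed bounded box.

*Assume $\Delta<2$ and, if fermions are inserted, $\mu<3$. Then $S_\alpha=\lim_{\varepsilon\to0}S_{\alpha,\varepsilon}$ exists for $\alpha_0\le\alpha\le\infty$. For every $n$ there is $\kappa>0$ such that*

$$\|S_{\alpha,\varepsilon}-S_\alpha\|_n\lesssim\varepsilon^\kappa\qquad(R\le\varepsilon^{-\kappa}),\tag{14}$$

$$\|S_\alpha-S_\infty\|_n\lesssim\alpha^{-\kappa}\qquad(R\le\alpha^\kappa).\tag{15}$$

*The constants do not depend on $\alpha$, $\varepsilon$, $R$ or $\chi$. For a fixed finite $\alpha$, eq. (14) holds for all $a>r^2$, with constants depending on $\alpha$.*

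These estimates give (i), the sufficiency in (ii) and (iii), and the rate in (iv).

## III. The bosonic sector

Without fermions, eqs. (13) and (14) give

$$S_\alpha=1+\frac{M^2}4\iint\chi(x)\chi(y)\,e^{C(x-y)}\Big[\cosh\big(Cf(x)-Cf(y)\big)-1\Big]+O(M^4).\tag{16}$$

Let $\chi$ be the characteristic function of $\Lambda$. Take $J$ transverse, so that $f$ is real and independent of $\alpha$, and such that $Cf$ is not constant on $\Lambda$.

At $\alpha=\infty$ one has $e^{C(x)}\asymp|x|^{-2\Delta}$ near the origin. The term quadratic in $f$ has a nonnegative integrand, of order $|x-y|^{2-2\Delta}$. If $\Delta\ge2$, Fatou's lemma shows that the second mass derivative of the boson propagator diverges as $\alpha\to\infty$. This completes (ii).

The condition has a simple meaning. By eqs. (5) and (9), $M_0/m_+\propto\alpha^{(\Delta-2)/2}$, so the ghost must become much heavier than the bare fermion.

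For $\Delta<2$ the term quartic in $f$ in eq. (16) is positive. The connected four-point function of the gauge field is thus nonzero for small $M\ne0$, and the limit is not Gaussian.

We next remove the volume cutoff. The bosonic functions are even in $M$, so we take $M\ge0$. For a centred Gaussian measure perturbed by $\exp\int z\cos\phi$, with $z\ge0$, Fröhlich and Park [14] proved

$$\langle\cos\phi(f)\cos\phi(f')\rangle\ge\langle\cos\phi(f)\rangle\,\langle\cos\phi(f')\rangle .$$

Our uniform constant mode is a limit of Gaussian ones, so the inequality applies. It shows that

$$\langle e^{i\phi(f)}\rangle=e^{-(f,Cf)/2}S_\alpha(f)\le1$$

increases with $\chi$. The limit $\chi\uparrow1$ therefore exists. It does not depend on the exhausting sequence and is consequently Euclidean invariant.

Equation (B1) below gives $|S_\alpha(f+if')|\le e^{(f,Cf)/2}$. By Vitali's theorem all gauge-field Green functions converge. By Cauchy's inequalities the $n$-point function is bounded by $c^n\sqrt{n!}\prod\|J_i\|_2$.

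At $\alpha=\infty$ these functions are symmetric, covariant and, by Appendix C, reflection positive. The Osterwalder–Schrader theorem [16] then yields a relativistic theory on a positive-metric Hilbert space, with a possibly degenerate vacuum. By eq. (15), the same functions result when $\alpha$ and $R$ tend to infinity together, with $R\le\alpha^\kappa$.

At finite $\alpha$ the interaction does not remove the ghost. We use a superconvergence argument in the spirit of Ref. [17]. The infinite-volume covariance $G$ of $\phi$ obeys $0\le\hat G\le\hat C$, again by eq. (B1). From eqs. (4) and (10), the two-point function of the scalar $\partial\cdot A$ is $4\pi\Pi$, where

$$\Pi=\frac{p^2(T+1)}P-\frac{r^2p^4}{4\pi L^2}\,(\hat C-\hat G).\tag{17}$$

The two bounds on $\hat G$ give

$$\frac{p^2}L\le\Pi\le\frac{p^2}{L-r^2}<\alpha .\tag{18}$$

Thus $\Pi$ approaches $\alpha$ from below as $p^2\to\infty$.

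Reflection positivity would give $\Pi$ a subtracted Källén–Lehmann representation. Then $(-d/dp^2)^n\Pi\ge0$ for all large $n$. Since $\Pi$ is bounded, successive integrations from infinity extend this inequality down to $n=1$. So $\Pi$ would be nonincreasing, which contradicts eq. (18). This proves (v), for every mass.

## IV. The fermionic sector

For $\Delta<2$ and $\mu<3$, eq. (15) shows that the ghost decouples from functions with any number of fermions at distinct points. The constants $Z_s$ of the massless theory suffice for every $M$. The only new anomalous dimension is that of the mass, $\Delta-1=r^2/(a-r^2)$.

For $r^2\ge1$ the condition $\mu<3$ follows from $\Delta<2$. In the chiral Schwinger model both conditions reduce to $a>2$. For $0<|r|<1$, however, there is a window

$$2r^2<a\le\tfrac12\,(3r^2+|r|),\tag{19}$$

in which the gauge field has a limit. We now show that the fermionic functions fail to converge there in the sense of (iii).

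Let $s={\rm sign}\,r$ and consider $\langle\psi_s(x)\psi_{-s}^*(x')\rangle$. Its explicit prefactor has a finite nonzero limit. Equation (11) gives

$$\partial_MS_\alpha\big|_{M=0}=\frac12\int_\Lambda d^2y\;e^{-is\arg(y-x)}h_+(|y-x|)\;e^{is\arg(y-x')}h_-(|y-x'|),\tag{20}$$

where $h_\pm=\exp\frac12(C\pm sC\rho)$. At $\alpha=\infty$ and small $t$,

$$h_\pm(t)\asymp t^{-(a\pm|r|)/(a-r^2)} .$$

The exponent of $h_-$ is smaller than one, because $|r|>r^2$. By eq. (A1), $h_-(t)\lesssim1/t$ uniformly in $\alpha$. The integral outside a small disc around $x$ therefore stays bounded.

Inside that disc we expand the last two factors about $y=x$. The constant term drops out of the angular integral. With $\xi=|x-x'|$, what remains is

$$\frac\pi2\int_0 dt\;t^2h_+(t)\Big[\frac{(\xi h_-(\xi))'}{\xi}+O(t)\Big],\tag{21}$$

where the error is uniform in $\alpha$.

At $\alpha=\infty$ the positive function $\xi h_-(\xi)$ vanishes as $\xi\to0$. Its derivative is therefore nonzero at some small $\xi$. Since $h_+\asymp t^{-\mu}$, Fatou's lemma shows that eq. (20) diverges as $\alpha\to\infty$ whenever $\mu\ge3$. This completes (iii).

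The divergence is a mixing of $\psi_s$ with $M$ times a derivative of $\psi_{-s}$. It is possible because the anomaly makes $\gamma_+$ and $\gamma_-$ unequal, and it has no counterpart at $r=0$.

## V. Conclusions

The ghost decoupling found in Ref. [2] does not depend on solvability. It holds for all Green functions and for every fermion mass when $a>\max\{2r^2,\frac12(3r^2+|r|)\}$, and it restores positivity. For the gauge field alone $a>2r^2$ suffices. Both bounds are sharp for convergence with mass derivatives under multiplicative renormalization. This does not exclude other limits obtained with additional counterterms.

The fermionic functions have been constructed only with a localized mass term. For the gauge field, the volume is sent to infinity after $\alpha$ or jointly with it; the opposite order is not treated. Neither the uniqueness of the vacuum nor the particle spectrum has been determined.

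## Appendix A

We estimate the effective potential to an arbitrary finite order $N\ge2$. Put $\kappa_0=2-\Delta$ without fermions, and $\kappa_0=\min(2-\Delta,3-\mu)$ with them. Constants may depend on $N$, but $\kappa_0$ does not.

**Running exponents.** Equation (12) gives $\frac12\dot C_u(0)=\frac12\sum_ic_i\int_{u^2m_i^2}^\infty w$. A Yukawa density of width $b$ contributes $O(u/b)$ to the convolution with $\dot C_u$ at the origin if $u<b$. It contributes $\dot C_u(0)+O(b/u)$ if $u>b$. Hence, for $t\le\ell\le1$,

$$\tfrac12\Gamma_{t,\ell}(0)=\int_t^\ell\Delta(u)\frac{du}u+O(1),\qquad(\Gamma_{t,\ell}g_j)(x_j)=\int_t^\ell\mu_j(u)\frac{du}u+O(1).\tag{A1}$$

For $u<\alpha^{-1/2}$ we have $\Delta(u)=|\mu_j(u)|=1$. For $u>\alpha^{-1/2}$ we have $\Delta(u)=\Delta$ and $|\mu_j(u)|=|a+s_jr|/(a-r^2)\le\mu$.

If constants may depend on a fixed finite $\alpha$, the first values can be used for all $u$, and $\kappa_0=1$. This accounts for the last assertion following eq. (15).

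The dimensionless mass $z_\ell=\ell^2e^{C_\ell(0)/2}$ satisfies

$$\frac{z_\ell}{z_t}\asymp\exp\int_t^\ell\big(2-\Delta(u)\big)\frac{du}u\ge\Big(\frac\ell t\Big)^{\kappa_0},\qquad z_\ell\lesssim\ell^{\kappa_0}.\tag{A2}$$

We also have $t\sup|\nabla\Gamma_{t,\ell}|\lesssim1$ and $\|\Gamma_{t,\ell}\|_{L^1}\lesssim\ell^2$.

**Functionals.** Our functionals $F(\Phi)$ are integrals, against finite measures, of exponentials $\exp i\sum k_l\Phi(y_l)$ with a bounded number of unit charges. We say that $F$ is localized in a disc if all $y_l$ lie in it, and that $F$ has charge $q$ if $\sum k_l=q$.

For complex Lipschitz $\Phi$ put $\|\Phi\|_\ell=\sup|\Phi|+\ell\sup|\nabla\Phi|$. We write $F=O_\ell(c)$ if, on each set where $\|{\rm Im}\,\Phi\|_\ell$ is bounded, there is $d$ such that

$$|F(\Phi)|\lesssim c\,(1+\ell\sup|\nabla\Phi|)^d .\tag{A3}$$

For localized $F$ the suprema may be restricted to the disc. By Cauchy's formula, the derivatives of $F$ obey the same bound as multilinear forms in the norm $\|\cdot\|_\ell$. So do its components of definite charge, as one sees by averaging over real constant shifts.

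If $F$ and $G$ are $O_t(1)$, then so is

$$\{F,G\}_t=(DF,\dot C_tDG)=\int\frac{d^2p}{(2\pi)^2}\,\hat{\dot C}_t(p)\,DF[e^{ipx}]\,DG[e^{-ipx}].\tag{A4}$$

The bracket vanishes if the two localization regions are more than $t$ apart.

Let $E_{t,\ell}F(\Phi)=\mathbb EF(\Phi+\zeta)$, where $\zeta$ has covariance $\Gamma=\Gamma_{t,\ell}$. Suppose $F=O_t(1)$ has charge $q$ and is localized within a distance $O(t)$ of $x$. Let $b$ be real, with $t|\nabla b|\lesssim1$. A complex translation, which can be checked on each exponential, gives

$$E_{t,\ell}F(\Phi+ib)=e^{iq\Phi(x)}\,e^{-q^2\Gamma(0)/2-qb(x)}\,\tilde F\big(\Phi-\Phi(x)\big),\tag{A5}$$

$$\tilde F(\Psi)=\mathbb EF\big(\Psi+\zeta'-\zeta'(x)\big),\qquad\zeta'=\zeta+ib+iq\,\Gamma(\cdot-x).$$

On the disc, $t\sup|\nabla\zeta|$ has bounded moments and $\|{\rm Im}(\zeta'-\zeta'(x))\|_t$ is bounded. Therefore $\tilde F=O_t(1)$.

On the same disc $\|\Phi-\Phi(x)\|_t\lesssim(t/\ell)\,\ell\sup|\nabla\Phi|$. Taylor's formula then shows that the last factor in eq. (A5) is:

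- $O_\ell(1)$ in general;
- $O_\ell(t/\ell)$ if $\tilde F(0)=0$;
- equal to $\tilde F(0)+O_\ell(t^2/\ell^2)$ if $\tilde F$ is even.

**Away from the fermions.** For $\ell\ge\varepsilon$ define $v^1_\ell(x)=e^{C_\ell(0)/2}\chi(x)\cos\Phi(x)$. For $2\le n\le N$ define

$$v^n_\ell(x)=\int_\varepsilon^\ell\frac{dt}t\,E_{t,\ell}Q^n_t(x),\qquad Q_t^n(x)=\frac12\sum_{i+l=n}\int d^2y\,\{v_t^i(x),v_t^l(y)\}_t .\tag{A6}$$

By induction, $v_\ell^n(x)$ is even in $\Phi$ and contains $n$ charges. One of them is at $x$, and their mutual distances are at most $(n-1)\ell$.

Put $V^n_\ell=\int d^2x\,v^n_\ell(x)$ and $V_\ell=\sum_{n\le N}M^nV^n_\ell$. At $\ell=\varepsilon$ this agrees with eq. (13), and

$$\ell\partial_\ell V_\ell=\tfrac12{\rm Tr}(\dot C_\ell D^2V_\ell)+\tfrac12\{V_\ell,V_\ell\}_\ell-H_\ell,\qquad H_\ell=\tfrac12\!\!\sum_{\substack{i,l\le N\\ i+l>N}}\!\!M^{i+l}\{V^i_\ell,V^l_\ell\}_\ell .\tag{A7}$$

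A bar will denote subtraction of the value of the neutral component at $\Phi=0$. This vacuum term does not affect the brackets. We claim that

$$\ell^2\,\bar v^n_\ell(x)=O_\ell(z_\ell^n).\tag{A8}$$

This is clear for $n=1$. If it holds below order $n$, eq. (A4) gives $t^2Q_t^n(x)=O_t(z_t^n)$. We apply eq. (A5) with $b=0$.

A charged component is multiplied by $(\ell/t)^2e^{-q^2\Gamma(0)/2}\lesssim z_\ell/z_t$. The neutral component is even, so after subtraction it is multiplied by $(\ell/t)^2(t/\ell)^2=1$. For $n\ge2$, eq. (A2) bounds both factors by a constant times

$$(z_\ell/z_t)^n\,(t/\ell)^{\kappa_0}.\tag{A9}$$

The integral over $t$ converges, and eq. (A8) follows.

**Near a fermion.** Put $x_j=0$, and take $\ell$ so small that $\chi=1$ for $|x|\le4N\ell$. Define

$$\Theta_\ell=2\nu_j\arg x+i\Gamma_{\varepsilon,\ell}g_j,\qquad W_\ell^n(\Phi)=\int_{|x|\le2N\ell}d^2x\;\bar v_\ell^n(x;\Phi+\Theta_\ell).$$

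We claim that

$$W_\ell^n=O_\ell(z_\ell^n).\tag{A10}$$

The same proof applies if $g_j$ is replaced by zero.

For each $x$, restart eq. (A6) at the scale $\max(\varepsilon,|x|/2N)$, and then integrate over $x$. Writing $E'_{t,\ell}F(\Phi)=E_{t,\ell}F(\Phi+i\Gamma_{t,\ell}g_j)$, we obtain

$$W_\ell^n=E'_{\varepsilon,\ell}W_\varepsilon^n+\int_\varepsilon^\ell\frac{dt}t\,E'_{t,\ell}Y_t^n+{\rm const},\tag{A11}$$

$$Y_t^n=2Nt\oint_{|x|=2Nt}\bar v^n_t(x;\Phi+\Theta_t)\,|dx|+\int_{|x|\le2Nt}d^2x\;Q^n_t(x;\Phi+\Theta_t).$$

The constant comes from the vacuum subtractions. By the preceding bounds it is at most of order $\int_\varepsilon^\ell z_t^n\,dt/t\lesssim z_\ell^n$. Since $\Theta_\varepsilon$ is real, $W_\varepsilon^1=O_\varepsilon(z_\varepsilon)$, and the higher $W_\varepsilon^n$ vanish.

For $|x|\ge2Nt$, on the disc where $v^n_t(x)$ is localized, $\Theta_t$ has a branch for which $t|\nabla\Theta_t|$ and $|{\rm Im}\,\Theta_t|$ are bounded. Equation (A8) therefore bounds the first term of $Y_t^n$.

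The second term is a sum of brackets of lower order. Each pairs $W^i_t$ with $W^l_t$, or with the integral of $\bar v_t^l(y)$ over $2Nt<|y|\le3Nt$. By induction, $Y_t^n=O_t(z_t^n)$.

Now $g_j$ is radial. A rotation of $\Phi$ through an angle $\vartheta$ therefore multiplies the charge-$q$ component of $Y_t^n$ by $e^{\pm iq\vartheta}$. The same is true of the corresponding $\tilde F$ in eq. (A5), with $b=\Gamma_{t,\ell}g_j$. It follows that $\tilde F(0)=0$ for $q\ne0$.

By eq. (A1), such a component is multiplied at most by a constant times

$$\exp\int_t^\ell\Big[|q|\,|\mu_j(u)|-q^2\Delta(u)-1\Big]\frac{du}u .$$

Since $n\ge|q|\ge1$, the quantity $n(2-\Delta(u))$ exceeds the expression in square brackets by at least

$$|q|\big(3-|\mu_j(u)|\big)+(|q|-1)\big(|q|\Delta(u)-1\big)\ge3-\mu .\tag{A12}$$

The neutral component is multiplied by $O(1)$. The factor (A9) thus applies to all components, now for $n\ge1$. It also applies to $W^n_\varepsilon$, which has the same rotation property. This proves eq. (A10), and it is the only place where $\mu<3$ is used.

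**Changing the cutoff.** Let a prime refer to a cutoff $\varepsilon'\in[\varepsilon/2,\varepsilon]$, and put $\kappa_1=\kappa_0/2$. For $\ell\ge\varepsilon$,

$$\ell^2(\bar v^n_\ell-\bar v'^n_\ell),\quad W^n_\ell-W'^n_\ell\;=\;O_\ell\big(z_\ell^n(\varepsilon/\ell)^{\kappa_1}\big).\tag{A13}$$

To see this, restart both recursions at the scale $\varepsilon$. The densities $v^1$ coincide. By eq. (A9), all other initial terms carry a factor $(\varepsilon/\ell)^{\kappa_0}$.

By induction, the differences of the sources at scale $t$ carry a factor $(\varepsilon/t)^{\kappa_1}$. Here we also use that $\Theta'_t-\Theta_t=i\Gamma_{\varepsilon',\varepsilon}g_j$ has norm $O(\varepsilon^2/t^2)$ on the discs considered above. Finally,

$$\int_\varepsilon^\ell(t/\ell)^{\kappa_0}(\varepsilon/t)^{\kappa_1}\frac{dt}t\lesssim(\varepsilon/\ell)^{\kappa_1}.$$

The vacuum constants are treated in the same way.

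**The full potential.** Set

$$U_\ell(\phi)=V_\ell(\phi+\theta+i\Gamma_{\varepsilon,\ell}g),\qquad U^0_\ell(\phi)=V_\ell(\phi+\theta).$$

Let $\bar U_\ell$ be obtained by replacing $v$ with $\bar v$. Split the $x$ integral into the discs $|x-x_j|\le2N\ell$ and their complement.

On each disc the other insertions only add a smooth shift to $\Phi$. On the complement, $\Gamma_{\varepsilon,\ell}g$ has local norm $O\big(\ell^2(1+\sum_j|x-x_j|^{-2})\big)$.

Consider real $\phi$ with $\ell\sup_\Lambda|\nabla\phi|\le3B$, where $B\ge R$. Equations (A4), (A8), (A10) and (A13) give, for some $d=d(N)$,

$$\begin{aligned}
|H_\ell|&\lesssim B^d\ell^{(N+1)\kappa_0-2},&\ell\,|\nabla(\dot C_\ell DU^0_\ell)|&\lesssim B^d\ell^{\kappa_0},\\
|U_\ell-U^0_\ell|&\lesssim B^d\ell^{\kappa_0}\log(2/\ell),&|\bar U_\ell-\bar U'_\ell|&\lesssim B^d\ell^{-2}(\varepsilon/\ell)^{\kappa_1}.
\end{aligned}\tag{A14}$$

Here $H_\ell$ is evaluated at the argument of either $U_\ell$ or $U_\ell^0$. In addition, $\bar U_\ell$ and any fixed number of its $(M,\lambda)$ derivatives are $O(B^d\ell^{-2})$.

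## Appendix B

We now prove eqs. (14) and (15). Let $X$ be a real linear functional of the Gaussian fields that does not involve the constant mode. Then

$$\mathbb E\big[e^Xe^{V_\varepsilon(\phi_\varepsilon+\theta)}\big]\le Z\,e^{\mathbb EX^2/2}.\tag{B1}$$

This is the Gaussian domination argument of Ref. [14]. On expanding in $M$, only neutral, and hence even, terms survive. Each integrand is the corresponding positive integrand of $Z$, times $e^{\mathbb EX^2/2}$, times a phase.

The weight $Z^{-1}e^{V_\varepsilon(\phi_\varepsilon+\theta)}$ thus has total mass at most one, and linear functionals satisfy Gaussian moment bounds under it. Define

$$\Xi=\sup_{\varepsilon\le\ell\le1}\ \ell\sup_\Lambda|\nabla\phi_\ell| .$$

Cover the range of $(\ell,x)$ by $O(R^2\varepsilon^{-2})$ cells, each a dyadic interval of scales times a square of that scale. After rescaling a cell, the field $\ell\nabla\phi_\ell$ has bounded variance, and the variance of its increments is bounded by a constant times the distance. Kolmogorov's criterion then bounds every sufficiently high moment of $\Xi$ by a constant times $R^2\varepsilon^{-2}$.

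Take $\ell_0=\varepsilon^\beta$, $B=\varepsilon^{-\beta'}$ and $R\le B$. The event $\Xi>B/2$ has weight $O(\varepsilon^\infty)$, meaning smaller than every power of $\varepsilon$. This holds both for the weight above and for the free measure.

Choose $\omega$, independent of $N$, so that $e^{(g,C_\ell g)/2}\lesssim\ell^{-\omega}$. The remaining parameters are chosen in this order:

1. $\beta$ small and $K$ large, depending on $n$, $\omega$ and $\kappa_1$;
2. $N$ large;
3. $\beta'$ small.

For small $\varepsilon$ and $\varepsilon\le\ell\le\ell_0$, we can then arrange that the first bound in eq. (A14) is at most $\varepsilon^{K+1}$. We can also arrange that the second and third tend to zero with $\varepsilon$, and that $B^d\le\ell_0^{-1}$.

Let $\mathcal A$ be the event $\ell_0\sup_\Lambda|\nabla\phi_{\ell_0}|\le B$. Let $\mathcal B$ be the event that $\ell\sup_\Lambda|\nabla\phi_\ell|$ reaches $3B$ as $\ell$ decreases from $\ell_0$ to $\varepsilon$. Let $\tau$ be the first such scale, with $\tau=\varepsilon$ outside $\mathcal B$. Define

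$$\mathcal X^0_\ell=e^{U_\ell^0(\phi_\ell)},\qquad\mathcal X_\ell=\;:\!e^{i\phi_\ell(g)}\!:e^{U_\ell(\phi_\ell)} .$$

By Itô's formula and eq. (A7), each process has drift $H_\ell$ times itself, with respect to the time $-\log\ell$. For $\mathcal X$, the derivative of the shift $i\Gamma_{\varepsilon,\ell}g$ cancels the cross variation of the two factors.

On $\mathcal A$, the stopped ratio $\mathcal X^0_{\max(\ell,\tau)}/\mathcal X^0_{\ell_0}$ is therefore $1+O(\varepsilon^K)$ times a positive exponential martingale. Its integrand is bounded at fixed $\varepsilon$, so it defines a probability measure $\mathbb Q$.

By Girsanov's theorem, under $\mathbb Q$ the increment $\phi_\ell-\phi_{\ell_0}$ is a free increment plus a drift. Up to $\tau$ the drift is $\int_\ell^{\ell_0}\dot C_tDU_t^0\,dt/t$. By eq. (A14) it contributes at most one to $\ell|\nabla\phi_\ell|$. Hence $\mathbb Q(\mathcal B\,|\,\phi_{\ell_0})=O(\varepsilon^\infty)$, uniformly on $\mathcal A$.

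Writing $\mathbb E_0$ for the expectation given $\phi_{\ell_0}$, we find on $\mathcal A$

$$\mathbb E_0\mathcal X^0_{\max(\ell,\tau)}\le2\mathcal X^0_{\ell_0},\qquad\mathbb E_0[\mathcal X^0_\tau;\mathcal B]=O(\varepsilon^\infty)\,\mathcal X^0_{\ell_0},\qquad\mathcal X^0_{\ell_0}\le2\,\mathbb E_0\mathcal X^0_\varepsilon .\tag{B2}$$

In particular $\mathbb E[\mathcal X^0_{\ell_0};\mathcal A]\le2Z$, by eq. (B1).

Up to $\tau$, eq. (A14) gives $|\mathcal X_\ell|\lesssim\ell^{-\omega}\mathcal X_\ell^0$. Optional stopping and eq. (B2) therefore yield

$$\mathbb E[\mathcal X_\tau;\mathcal A]=\mathbb E[\mathcal X_{\ell_0};\mathcal A]+O(\varepsilon^{K-\omega})Z .$$

The left side differs from $\mathbb E\mathcal X_\varepsilon$ by

$$\mathbb E[\mathcal X_\varepsilon;\mathcal A^c\cup\mathcal B]-\mathbb E[\mathcal X_\tau;\mathcal A\cap\mathcal B].$$

Both terms are $O(\varepsilon^\infty)Z$. For the first, $|\mathcal X_\varepsilon|\lesssim\varepsilon^{-\omega}e^{V_\varepsilon(\phi_\varepsilon+\theta)}$ and $\Xi>B$ on that event. For the second we use eq. (B2).

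The same argument without insertions applies to $Z$. The vacuum terms cancel in the ratio, and we obtain

$$S_{\alpha,\varepsilon}=\tilde S_\varepsilon+O(\varepsilon^{K-2\omega}),\qquad\tilde S_\varepsilon=\frac{\mathbb E\big[:\!e^{i\phi_{\ell_0}(g)}\!:e^{\bar U_{\ell_0}};\mathcal A\big]}{\mathbb E\big[e^{\bar V_{\ell_0}};\mathcal A\big]} .\tag{B3}$$

This also holds for $\varepsilon'\in[\varepsilon/2,\varepsilon]$, with the same $\ell_0$ and $\mathcal A$. The last bound in eq. (A14) then gives

$$\|\tilde S_\varepsilon-\tilde S_{\varepsilon'}\|_0\lesssim\ell_0^{-\omega-3}(\varepsilon/\ell_0)^{\kappa_1}.\tag{B4}$$

We next include derivatives. Each derivative of $S_{\alpha,\varepsilon}$ brings down either $\partial_MV_\varepsilon=O(\varepsilon^{-3})$, or a bounded factor, or some $\phi_\varepsilon(f_i)$, whose moments are bounded by eq. (B1). For $\tilde S$ the same reasoning holds with $\ell_0$ in place of $\varepsilon$, by the last inequality in eq. (B2). With $\omega_n=\omega+3(n+1)$,

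$$\|S_{\alpha,\varepsilon}\|_{n+1}\lesssim\varepsilon^{-\omega_n},\qquad\|\tilde S_\varepsilon\|_{n+1}+\|\tilde S_{\varepsilon'}\|_{n+1}\lesssim\ell_0^{-\omega_n}.\tag{B5}$$

Apply the interpolation inequality $\|F\|_n^{n+1}\lesssim\|F\|_0\,\|F\|_{n+1}^n$ to the remainder in eq. (B3) and to eq. (B4). Both give positive powers of $\varepsilon$ provided

$$K>2\omega+n\omega_n,\qquad\beta\,(\omega+3+\kappa_1+n\omega_n)<\kappa_1 .$$

These are the conditions used in step 1 above. Thus $\|S_{\alpha,\varepsilon}-S_{\alpha,\varepsilon'}\|_n\lesssim\varepsilon^\kappa$, and summing over dyadic cutoffs proves eq. (14).

It remains to compare $\alpha$ with $\infty$ at fixed $\varepsilon$. The ghost term of $C_\varepsilon$ is $O(m_+^{-2}\varepsilon^{-2})$, and the other parameters converge with error $O(1/\alpha)$. The two covariances therefore differ by

$$|\delta C_\varepsilon(x)|\lesssim\alpha^{-1}\varepsilon^{-2}\log(2+|x|).$$

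The two measures $g$ differ by $\delta g$, with $|\delta\hat g|\lesssim p^2/\alpha$. Hence $\phi_\varepsilon(\delta g)$ has variance $O(\alpha^{-2}\varepsilon^{-4})$.

Interpolate linearly in both the covariance and $g$. Equation (B1) holds along the way. Varying the covariance inserts $\frac12{\rm Tr}(\delta C_\varepsilon D^2)$ under the expectation, and each functional derivative costs at most $O(\varepsilon^{-3})$. Varying $g$ inserts $i\phi_\varepsilon(\delta g)$. The normal-ordering exponents change by $O(\alpha^{-1}\varepsilon^{-2})$. Consequently

$$\|S_{\alpha,\varepsilon}-S_{\infty,\varepsilon}\|_0\lesssim\alpha^{-1}\varepsilon^{-\omega-9}.\tag{B6}$$

Interpolate with eq. (B5), take $\varepsilon$ to be a small negative power of $\alpha$, and use eq. (14) twice. This proves eq. (15).

## Appendix C

We prove reflection positivity at $\alpha=\infty$, for $\chi$ symmetric about the reflection line.

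The input is the positivity of the massless theory for $a>r^2$. Its operator solution [3] is built from a free scalar of mass $m$ and a massless Thirring field, both on positive-metric spaces [18]. The massless Euclidean correlators of $A_\mu$, the fermions and the mass vertices therefore form a reflection-positive kernel. Reflection reverses all the charges $(k,\nu)$.

At fixed $\varepsilon$, eq. (13) and its derivatives are continuous in $\chi$ in the $L^1$ norm. Since eq. (14) is uniform in $\chi$, the limit is continuous too. We may therefore assume that $\chi$ vanishes in a strip around the line.

Write $g=g^{(1)}+g^{(2)}$. Here $g^{(1)}$ consists of the $g_j$ smoothly truncated to small discs around the $x_j$, away from the line, and $g^{(2)}$ is a Schwartz function.

The function $1/\hat C$ is a smooth symbol of polynomial growth that vanishes at $p=0$. Hence $\mathcal D=\Gamma_{0,\varepsilon}C^{-1}$ is $O(\varepsilon^2)$ on Schwartz space. Replace $g^{(2)}$ by

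$$g_\varepsilon^{(2)}=\sum_{i=0}^{K-1}\mathcal D^ig^{(2)} .$$

This adds a mean-zero Schwartz function of size $O(\varepsilon^2)$. By eq. (14) it does not change the limit. The series telescopes:

$$C_\varepsilon g^{(2)}_\varepsilon=Cg^{(2)}-\Gamma_{0,\varepsilon}\mathcal D^{K-1}g^{(2)} .$$

The last term is $O(\varepsilon^{2K})$. Dropping it changes $V_\varepsilon$ by $O(\varepsilon^{2K-2})$, and hence $S$ by $O(\varepsilon^{2K-2-\omega})$. The same holds for derivatives with respect to the sources. For large $K$ these errors vanish in the limit.

After these changes, each integrand in the numerator of the Green function is the exact massless correlator multiplied by

$$\prod_{i<l}e^{k_ik_l\Gamma_{0,\varepsilon}(y_i-y_l)}\prod_ie^{k_i(\Gamma_{0,\varepsilon}g^{(1)})(y_i)} .\tag{C1}$$

Since $\Gamma_{0,\varepsilon}$ has range $\varepsilon$, for small $\varepsilon$ this weight splits into one real factor for each half-plane. Reflection exchanges the two factors, so multiplication by (C1) preserves the positivity of the kernel.

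The regularized integrands are bounded, the series converges absolutely, and $Z>0$. Positivity therefore survives the integrations and the summation. It then passes to the limit $\varepsilon\to0$, to the removal of the strip and, for the gauge field, to infinite volume.
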